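\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Weil Classes and Pairs of Tangents to a Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a general abelian surface. Van Geemen showed that the planes of Hodge classes on $J\times J$ which come from families of Weil type lie on a determinantal cubic fourfold, and that a smooth point of this cubic deforms in at most one such family. We give a short proof by linear algebra. To each Hodge class we attach a plane conic, and the class deforms in a family exactly when this conic is singular at the polarization of the family. We also decide which singular points of the cubic deform.
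\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$, let $B^p(X)$ be the space of rational cohomology classes of type $(p,p)$. According to the Hodge conjecture, all of these come from algebraic cycles. For abelian fourfolds, Moonen and Zarhin \cite{MZ} reduced the conjecture to the fourfolds of Weil type. Markman settled these, first for trivial discriminant \cite{M1} and then in general \cite{M2}; see \cite{vGR} for a recent proof of the first case. An earlier approach, due to Schoen \cite{Sch}, starts from a cycle on $J^2=J\times J$, with $J$ a general abelian surface, and moves it along a family of Weil type.

This led van Geemen \cite{vG} to ask which classes in the six-dimensional space $B^2(J^2)$ can be moved in this way. Each family through $J^2$ preserves a plane of Hodge classes in $\PP^5$. He proved that these planes, with their complex analogues, sweep out a dense subset of an explicit cubic fourfold $Z$, and that $Z$ is the secant variety of the Veronese surface $\Sing(Z)$. A smooth point of $Z$ deforms in at most one family, while a singular point can deform in infinitely many \cite[Theorems 4.2 and 4.6]{vG}.

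The proof in \cite{vG} is the only one we know of. There the equation of $Z$ and its singular locus are found by computer. A second argument, which does not give the equation, uses the secant variety of a rational normal quartic and the classification of quartic surfaces in $\PP^5$. The family belonging to a given class is then recovered from the lines in $Z$ that join the class to this quartic curve.

Here we deduce both theorems from one observation, Proposition \ref{key}. The space $B^1(J^2)$ has a natural bilinear form, and the rule
\[
\theta^2\longmapsto(\theta,\eta)^2-(\theta,\theta)(\eta,\eta)
\]
identifies $B^2(J^2)$ with the space of quadratic forms in $\eta\in B^1(J^2)$. The plane of a family becomes the set of forms whose kernel contains its polarization. Thus $Z$ consists of the degenerate forms, $\Sing(Z)$ consists of those of rank one, and the families in which a class deforms are read off from its kernel. The only matrix calculation is one sum of two $3\times3$ matrices.

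The rule above is Joachimsthal's classical equation for the two tangents from a point to a conic, and its linear extension is Salmon's covariant conic of two conics, see \cite{Sal}. The set-up and the notation are those of \cite{vG}, where one also finds the polarity in Lemma \ref{cartan}. Closest to our argument is \cite[Remark 4.5]{vG}. It is noted there, as a consequence of the theorem, that the planes parametrize line pairs through a point of an auxiliary $\PP^2$. What we add is that this point is the polarization, and that this can be seen directly, before anything is known about $Z$.

Sections \ref{weil} and \ref{square} contain the background, and the theorems are proved in Section \ref{main}. No result of \cite{vG} is used in these proofs. We rely on two standard facts: Weil's description of the Hodge classes on a general fourfold of Weil type, and the first fundamental theorem for the symplectic group. In Section \ref{cayley} we sharpen the statement on $\Sing(Z)$, and in Section \ref{schoen} we work out Schoen's example.

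\section{Fourfolds of Weil type and their Hodge classes}\label{weil}

\subsection{The space of Weil classes}
Let $A$ be an abelian fourfold and let $K\subset\End_\QQ(A)$ be an imaginary quadratic field. Then $H^1(A,\CC)=V_+\oplus V_-$, where $k\in K$ acts as $k$ on $V_+$ and as $\bar k$ on $V_-$. One says that $(A,K)$ is of Weil type if both $V_\pm$ meet $H^{1,0}(A)$ in dimension two. In that case the space $W_K$ of Weil classes, defined by
\[
W_K\subset H^4(A,\QQ),\qquad W_K\otimes\CC=\wedge^4V_+\oplus\wedge^4V_-,
\]
lies in $B^2(A)$. A polarization of Weil type is an ample class $\omega\in B^1(A)$ with $k^*\omega=k\bar k\,\omega$ for all $k\in K$.

\subsection{Deformations}\label{defo}
Fix $(A,K,\omega)$. The complex structures on $H_1(A,\mathbf R)$ that commute with $K$ and are polarized by $\omega$ define a four-dimensional family of abelian fourfolds of Weil type. A class $\gamma\in B^2(A)$ \emph{deforms} in this family if it is of type $(2,2)$ on every member. The classes in $\QQ\omega^2\oplus W_K$ do so. By a theorem of Weil \cite{W}, see also \cite[Theorems 6.11 and 6.12]{hcav}, a very general member has no other Hodge classes in $H^4$. Hence
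\begin{equation}\label{crit}
\gamma\text{ deforms in the family of }(A,K,\omega)\quad\Longleftrightarrow\quad\gamma\in\QQ\omega^2\oplus W_K.
\end{equation}

\section{Weil classes on the square of an abelian surface}\label{square}

The facts in this section are known, cf.\ \cite[Section 3]{vG}. We include their proofs.

\subsection{Divisor classes as binary quadratic forms}
Let $(J,\omega_J)$ be a general polarized abelian surface, so that the Hodge group of $V:=H^1(J,\QQ)$ is $\mathrm{Sp}(V)$ and $\End_\QQ(J)=\QQ$. Write $\omega_J=\dd t_1\wedge\dd t_2+\dd t_3\wedge\dd t_4$. We have $H^1(J^2,\QQ)=V\otimes V_1$, where $V_1=\QQ e_+\oplus\QQ e_-$, and we put $\dd x_j:=\dd t_j\otimes e_+$, $\dd y_j:=\dd t_j\otimes e_-$. To a product $vw\in\Sym^2V_1$ we associate the $2$-form
\begin{equation}\label{vw}
\tfrac12\sum_{j=1,3}\big((\dd t_j\otimes v)\wedge(\dd t_{j+1}\otimes w)+(\dd t_j\otimes w)\wedge(\dd t_{j+1}\otimes v)\big).
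\end{equation}
The forms associated to $e_+^2$, $2e_+e_-$, $e_-^2$ are denoted by $\omega_1$, $\omega_\sigma$, $\omega_2$. Thus $\omega_1$, $\omega_2$ are the pull-backs of $\omega_J$ from the two factors.

\begin{Lemma}\label{sym}
The map \eqref{vw} and the cup product give isomorphisms
\[
\Sym^2V_1\cong B^1(J^2),\qquad \Sym^2B^1(J^2)\cong B^2(J^2).
\]
\end{Lemma}

\begin{proof}
The space $B^p(J^2)$ consists of the $\mathrm{Sp}(V)$-invariants in $\wedge^{2p}(V\otimes V_1)$. By reductivity these lift to invariants in $V^{\otimes2p}\otimes V_1^{\otimes2p}$. The first fundamental theorem \cite[Appendix F]{FH} says that the invariants in $V^{\otimes 2p}$ are spanned by the images of $\omega_J^{\otimes p}$ under permutations of the factors. So $B^p(J^2)$ is spanned by $p$-fold products of the forms \eqref{vw}, and both maps are surjective.

Let $m_1=\dd x_1\wedge\dd x_2$, $m_\sigma=\dd x_1\wedge\dd y_2$, $m_2=\dd y_1\wedge\dd y_2$, and define $m_1',m_\sigma',m_2'$ likewise with the indices $3,4$. The monomial $m_i\wedge m_j'$ occurs in $\omega_i\omega_j$ and in none of the other five products. Hence the six products are independent, and then so are the three $\omega_i$.
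\end{proof}

We use these isomorphisms as identifications and write $B^p:=B^p(J^2)\otimes\CC$. A class $\theta=a\omega_1+b\omega_\sigma+c\omega_2$ is then the binary form $ae_+^2+2be_+e_-+ce_-^2$. Its discriminant gives a nondegenerate bilinear form on $B^1$:
\[
(\theta,\theta'):=ac'+a'c-2bb',\qquad(\theta,\theta)=2(ac-b^2).
\]
The conic $C_2\subset\PP B^1$ defined by $(\theta,\theta)=0$ consists of the squares $v^2$ with $v\in V_1\otimes\CC$.

\subsection{Cartan subalgebras and the conic $C_2$}
A Cartan subalgebra $K\subset\End(V_1\otimes\CC)=M_2(\CC)$ is the algebra of all endomorphisms that are diagonal in some basis $v_+,v_-$. It determines a basis of $B^1$ and, by Lemma \ref{sym}, a three-dimensional subspace of $B^2$:
\[
\omega_\pm:=v_\pm^2,\qquad\omega_K:=2v_+v_-,\qquad B^2_K:=\langle\omega_+^2,\ \omega_K^2,\ \omega_-^2\rangle.
\]

\begin{Lemma}\label{cartan}
The map $K\mapsto[\omega_K]$ is a bijection from the set of Cartan subalgebras onto $\PP B^1-C_2$. Moreover $(\omega_\pm,\omega_\pm)=(\omega_\pm,\omega_K)=0$.
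\end{Lemma}

\begin{proof}
A binary quadratic form that is not a square has two independent linear factors, unique up to order and scalars. This is the first claim. The class $(sv_++tv_-)^2=s^2\omega_++st\omega_K+t^2\omega_-$ is orthogonal to itself for all $s,t$. The coefficients of $s^4$, $s^3t$, $st^3$, $t^4$ in this identity give the second claim.
\end{proof}

\subsection{The imaginary quadratic subfields}
Pull-back identifies the subfields of $\End_\QQ(J^2)$ with those of $\End(V_1)=M_2(\QQ)$. The complexification of a quadratic subfield $K$ is a Cartan subalgebra, which determines $K$ and which we denote by the same letter.

\begin{Lemma}\label{fields}
Let $K\subset\End_\QQ(J^2)$ be an imaginary quadratic field. Then $(J^2,K)$ is of Weil type, $\omega_K$ is up to scalars its only polarization of Weil type, and $B^2_K=(\QQ\omega_K^2\oplus W_K)\otimes\CC$.

The points $[\omega_K]$ obtained in this way are exactly the rational points $[a\omega_1+b\omega_\sigma+c\omega_2]$ with $ac>b^2$, and $K\cong\QQ(\sqrt{b^2-ac})$.
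\end{Lemma}

\begin{proof}
Write $K=\QQ(\delta)$ with $\delta^2=-d<0$. Choose $w\ne0$ in $V_1$ and let $u=\delta w$. Then $u,w$ is a basis of $V_1$, and we may take
\[
v_\pm=u\pm\sqrt{-d}\,w,\qquad\omega_K=2(u^2+dw^2).
\]
The eigenspaces $V_\pm=H^1(J,\CC)\otimes v_\pm$ meet $H^{1,0}(J^2)$ in $H^{1,0}(J)\otimes v_\pm$, so $(J^2,K)$ is of Weil type. By \eqref{vw} we have $\omega_\pm\in\wedge^2V_\pm$, so the nonzero classes $\omega_\pm^2$ span $\wedge^4V_\pm$. The class $\omega_K$ is ample, being the pull-back of $2\omega_1+2d\omega_2$ by an invertible element of $\End_\QQ(J^2)$. As $k\in K$ acts on $\omega_+,\omega_K,\omega_-$ by $k^2,k\bar k,\bar k^2$, the polarizations of Weil type are the positive multiples of $\omega_K$. For this class $ac-b^2=4d\det(u,w)^2$, which gives the inequality and the field.

Conversely, by completing the square, a rational form with $ac>b^2$ is a multiple of $u^2+dw^2$ for some basis $u,w$ of $V_1$ and some rational $d>0$. Now define $\delta$ by $w\mapsto u\mapsto-dw$.
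\end{proof}

Thus each family of Weil type through $J^2$ is given by such a subfield $K$. By \eqref{crit}, a class $\gamma\in B^2(J^2)$ deforms in it if and only if $\gamma\in B^2_K$.

\section{The planes $\PP B^2_K$ and the cubic $Z$}\label{main}

\subsection{The conic of a Hodge class}
Since $B^2=\Sym^2B^1$, there is a unique linear map $\gamma\mapsto Q_\gamma$ from $B^2$ to the symmetric bilinear forms on $B^1$ such that
\begin{equation}\label{Q}
Q_{\theta^2}(\eta,\zeta)=(\theta,\eta)(\theta,\zeta)-(\theta,\theta)(\eta,\zeta)\qquad(\theta\in B^1).
\end{equation}
Geometrically, $Q_{\theta^2}$ defines the pair of tangents from $[\theta]$ to $C_2$. We use the following coordinates on $B^2$, and the matrix $M_G$ of \cite{vG}:
\begin{gather*}
\gamma=x_0\omega_1^2+x_1\omega_1\omega_2+x_2\omega_2^2+x_3\omega_1\omega_\sigma+x_4\omega_2\omega_\sigma+x_5\omega_\sigma^2,\\
M_G(\gamma):=\begin{pmatrix}2x_0&-x_3&x_1-4x_5\\-x_3&x_1&x_4\\x_1-4x_5&x_4&2x_2\end{pmatrix}.
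\end{gather*}

\begin{Proposition}\label{key}
The matrix of $Q_\gamma$ in the basis $\omega_2,\frac12\omega_\sigma,-\omega_1$ is $\frac12M_G(\gamma)$. The map $\gamma\mapsto Q_\gamma$ is an isomorphism, and for every Cartan subalgebra $K$ we have
\[
B^2_K=\{\gamma\in B^2\colon\ \omega_K\in\ker Q_\gamma\}.
\]
\end{Proposition}

\begin{proof}
As squares span $B^2$, it suffices to find the matrix for $\gamma=\theta^2$ with $\theta=a\omega_1+b\omega_\sigma+c\omega_2$. The products of $\theta$ with the basis vectors are $a,-b,-c$, so \eqref{Q} has the matrix
\[
\begin{pmatrix}a^2&-ab&-ac\\-ab&b^2&bc\\-ac&bc&c^2\end{pmatrix}
+(ac-b^2)\begin{pmatrix}0&0&2\\0&1&0\\2&0&0\end{pmatrix}
=\begin{pmatrix}a^2&-ab&ac-2b^2\\-ab&ac&bc\\ac-2b^2&bc&c^2\end{pmatrix}.
\]
This is $\frac12M_G(\theta^2)$, since $\theta^2$ has coordinates $(a^2,2ac,c^2,2ab,2bc,b^2)$. The entries of $M_G$ determine the six $x_i$, so $\gamma\mapsto Q_\gamma$ is an isomorphism.

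By \eqref{Q}, the class $\omega_K$ lies in the kernel of $Q_{\theta^2}$ as soon as
\[
(\theta,\omega_K)\,\theta=(\theta,\theta)\,\omega_K.
\]
For $\theta=\omega_K$ this is trivial. For $\theta=\omega_\pm$ both sides vanish by Lemma \ref{cartan}. This proves the inclusion $\subset$. The forms with $\omega_K$ in their kernel are the forms on the two-dimensional space $B^1/\CC\omega_K$. So both sides have dimension three, and they are equal.
\end{proof}

\subsection{The equation of $Z$}
We can now prove \cite[Theorem 4.2]{vG}, together with \cite[Proposition 4.1]{vG}, to which it refers.

\begin{Theorem}\label{Z}
Let $Z\subset\PP B^2=\PP^5$ be the Zariski closure of the union of the planes $\PP B^2_K$, where $K$ runs over all Cartan subalgebras.
\begin{enumerate}
\item The variety $Z$ is the cubic fourfold with equation $G:=\det M_G=0$.
\item Its singular locus is the Veronese surface $S$ parametrized by
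\[
\nu'(s:t:u)=\big(s^2:2u^2:t^2:-2us:2ut:\tfrac12(u^2-st)\big),
\]
and the secant variety of $S$ is $Z$.
\item For $K'\neq K$ the planes $\PP B^2_K$ and $\PP B^2_{K'}$ meet in a single point. As $K'$ varies, these points fill a smooth conic $C_K$, and $C_K=\PP B^2_K\cap S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We identify $\gamma$ with the form $Q_\gamma$ and with the symmetric matrix $M=M_G(\gamma)$.

(1) By Proposition \ref{key} and Lemma \ref{cartan}, the union of the planes consists of the $M$ whose kernel contains a point outside $C_2$. These satisfy $G=0$. Conversely, let $Mz=0$ with $z\ne0$. The matrix ${}^tgMg$ kills $g^{-1}z$, which is outside $C_2$ for $g$ in a dense open subset of $\mathrm{GL}_3(\CC)$. Letting $g$ tend to the identity, we get $M\in Z$.

(2) The derivative of $G$ at $M$ is $N\mapsto\operatorname{tr}(\operatorname{adj}(M)N)$. Since $\operatorname{adj}(M)$ is symmetric, this vanishes for all symmetric $N$ exactly when $\operatorname{adj}(M)=0$, that is, when $M$ has rank one. The matrices of rank one are the $2\,{}^t(s,u,t)(s,u,t)$. They form a Veronese surface $S$, and solving for the $x_i$ gives $\nu'$. In particular $G$ is irreducible, since its derivative would vanish on the common zeros of two factors, a set of dimension at least three. So $\Sing(Z)=S$. A complex symmetric matrix has rank at most two exactly when it is a sum of two symmetric matrices of rank at most one. Hence $Z$ is the secant variety of $S$.

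(3) Let $\ell=0$ be the line in $\PP B^1$ through $[\omega_K]$ and $[\omega_{K'}]$. The quadratic forms with both points in their kernel are the multiples of $\ell^2$, so the planes meet in the point $[\ell^2]$. Each line through $[\omega_K]$ contains further points outside $C_2$, so each such line occurs. Therefore $C_K=\{[\ell^2]\colon\ell(\omega_K)=0\}$. This is the set of forms of rank one in $\PP B^2_K$. It is a smooth conic, being the Veronese image of a line.
\end{proof}

\subsection{Reading off $K$}
The next theorem contains \cite[Theorem 4.6]{vG}.

\begin{Theorem}\label{sum}
Let $\gamma\in B^2(J^2)$ be nonzero. The four-dimensional families of Weil type in which $\gamma$ deforms correspond bijectively to the points $(a:b:c)\in\PP^2(\QQ)$ with
\begin{equation}\label{lin}
M_G(\gamma)\cdot{}^t(c,2b,-a)=0,\qquad ac>b^2.
\end{equation}
The family has field $\QQ(\sqrt{b^2-ac})$ and, up to a scalar, polarization $a\omega_1+b\omega_\sigma+c\omega_2$.

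In particular, a class outside $Z$ deforms in no such family and a class in $Z-\Sing(Z)$ deforms in at most one. A class in $\Sing(Z)$ can deform in infinitely many, with pairwise non-isomorphic fields.
\end{Theorem}

\begin{proof}
The class $a\omega_1+b\omega_\sigma+c\omega_2$ has coordinates $(c,2b,-a)$ in the basis of Proposition \ref{key}. So by that proposition and Lemma \ref{fields}, the solutions of \eqref{lin} correspond to the imaginary quadratic subfields $K$ with $\gamma\in B^2_K$. Distinct subfields have distinct spaces $B^2_K$, hence they give distinct families.

The kernel of $M_G(\gamma)$ is zero outside $Z$ and is one-dimensional on $Z-\Sing(Z)$. Finally, the class $\gamma=\omega_\sigma^2+4\omega_1\omega_2$ of \cite[Example 5.1]{vG} has $M_G(\gamma)=\operatorname{diag}(0,4,0)$, so it lies in $\Sing(Z)$. For it, $(d:0:1)$ solves \eqref{lin} for every positive integer $d$, and every field $\QQ(\sqrt{-d})$ occurs.
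\end{proof}

\section{The deformations of Cayley classes}\label{cayley}

The classes in $\Sing(Z)$ are called Cayley classes in \cite{vG}, because they include those used in \cite{M1}. Both deforming and non-deforming examples are given in \cite[Section 5]{vG}. One sign distinguishes the two cases. Notice that a rational point of $S$ is the image under $\nu'$ of a rational point, since $(s,u,t)$ is proportional to any nonzero row of $M_G$.

\begin{Proposition}
Let $\gamma\in B^2(J^2)$ define the point $\nu'(s:t:u)$, with $s,t,u\in\QQ$. If $u^2+st\le0$, then $\gamma$ deforms in no family of Weil type. If $u^2+st>0$, then it deforms in infinitely many, with pairwise non-isomorphic fields.
\end{Proposition}

\begin{proof}
The linear condition in \eqref{lin} reads $sc+2ub-ta=0$. It defines $\eta^\perp$, where
\[
\eta=s\omega_1-u\omega_\sigma-t\omega_2,\qquad(\eta,\eta)=-2(u^2+st).
\]
We thus look for rational $\theta\in\eta^\perp$ with $(\theta,\theta)>0$. The bilinear form has signature $(1,2)$, so the orthogonal complement of such a $\theta$ is negative definite. This forces $(\eta,\eta)<0$.

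If $(\eta,\eta)<0$, then $\eta^\perp$ has a rational orthogonal basis with $(\theta_1,\theta_1)=2d$ and $(\theta_2,\theta_2)=-2dD$, for positive integers $d,D$. For each integer $x>D$, the class $x\theta_1+\theta_2$ gives a family with field $\QQ(\sqrt{-d(x^2-D)})$. There are infinitely many primes $p\nmid2dD$ modulo which $D$ is a square. For such a prime choose $x>D$ with $p\mid x^2-D$. Replacing $x$ by $x+p$ if necessary, we have $p^2\nmid x^2-D$, and then $p$ ramifies in the field. Only finitely many primes ramify in any one field, so infinitely many fields occur.
\end{proof}

\begin{Remark}
Formula \eqref{Q} also gives the intersection of $S$ with the Veronese surface of squares $\theta^2$, which was checked by computer in \cite[Lemma 4.4]{vG}. If $(\theta,\theta)\neq0$, then $Q_{\theta^2}$ is nondegenerate on $\theta^\perp$, so $\theta^2\notin S$. If $(\theta,\theta)=0$, then $Q_{\theta^2}=(\theta,\cdot)^2$ has rank one, with $(s,u,t)=(a,-b,-c)$. The intersection is therefore the rational normal quartic $\{\theta^2\colon[\theta]\in C_2\}$. It is the image under $\nu'$ of the conic $u^2=-st$ (this equation is printed with the opposite sign in \cite{vG}).
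\end{Remark}

\section{An application to Schoen's cycle}\label{schoen}

Let $J$ be the Jacobian of a general curve $C$ of genus two, with $\omega_J=[C]$. The cycle in \cite{Sch} is the sum of $C\times C$ and the diagonal $\Delta$. The diagonal is a fiber of the difference map, which pulls $\omega_J$ back to $\omega_1-\omega_\sigma+\omega_2$. As $\omega_J^2$ is twice the class of a point, we get
\[
\gamma:=2[\Delta]+2[C\times C]=(\omega_1-\omega_\sigma+\omega_2)^2+2\omega_1\omega_2,\qquad
M_G(\gamma)=\begin{pmatrix}2&2&0\\2&4&-2\\0&-2&2\end{pmatrix}.
\]
The kernel is spanned by ${}^t(1,-1,-1)$, so $(a:b:c)=(2:-1:2)$. By Theorem \ref{sum}, the class $\gamma$ deforms in exactly one family of Weil type. Its field is $\QQ(\sqrt{-3})$ and its polarization is $2\omega_1-\omega_\sigma+2\omega_2$, in agreement with \cite[Section 6.2]{vG}.

\end{document}
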